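\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dW}{\mathrm{d}_{\mathrm{W}}}

\title{Extreme gaps of Wigner matrices by monotone comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bourgade's theorem that the extreme bulk gaps of generalized Wigner matrices with smooth entries have the same limit laws as those of the Gaussian ensembles.

The dynamical step is a deterministic maximum principle for pairs of indices, whose only input is rigidity. It shows that, after a short run of Dyson Brownian motion, every bulk gap lies between the gaps of a slightly contracted and a slightly dilated Gaussian spectrum. Since the error is multiplicative, small and large gaps are treated together, and the smoothness scale needed for the smallest gaps drops to $N^{-1/2+\e}$ in both symmetry classes.
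\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Extreme gaps and universality}

Limit laws for extreme spacings were first found in exactly solvable models. For the smallest gaps of determinantal ensembles they are due to Vinson \cite{Vin}, Soshnikov \cite{Sos}, and Ben Arous and Bourgade \cite{BB}. The GOE was treated by Feng, Tian and Wei \cite{FTW} and by Feng, Li and Yao \cite{FLY}. The size of the largest GUE gap was found in \cite{BB} and its fluctuations by Feng and Wei \cite{FW}; see \cite{Cha} for other unitary invariant ensembles.

Bourgade \cite{Bou} proved that these laws persist for Wigner matrices with smooth entries. In the real case his main theorem reads informally as follows.

\begin{theorem*}
For a real symmetric Wigner matrix with sufficiently smooth entries and small $\kappa>0$, there is $c>0$ such that
$$
\P\Big(cN^{3/2}\min_{\kappa N\le i\le(1-\kappa)N}(\la_{i+1}-\la_i)>x\Big)\longrightarrow e^{-x^2},\qquad x>0.
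$$
\end{theorem*}

The core of \cite{Bou} is an optimal relaxation estimate: the gaps of two coupled Dyson Brownian motions differ at time $t$ by at most $N^{-2+o(1)}/t$. Its proof combines a stochastic advection equation, a short-range approximation, finite speed of propagation and an induction on scales. To our knowledge it remains the only route to the smallest gaps. In particular it is an input to the work of Zhang \cite{Zha}, who allows atomic entries in the Hermitian class. For the largest gaps, Landon, Lopatto and Marcinek \cite{LLM} removed the smoothness assumption, using the homogenization theory of \cite{LSY}. The recent short proof of bulk universality by Bourgade and Huang \cite{BH} concerns the local process near one energy, not extremes among $N$ gaps.

Here we replace the relaxation estimate by an inequality between gaps, Proposition \ref{prop:order}, which has an elementary deterministic proof. We recover the results of \cite{Bou} on extreme gaps, with weaker hypotheses and better rates for the smallest ones. The homogenization formula of \cite{Bou} and its results at the spectral edge are neither used nor reproved.

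\subsection{Results on extreme gaps}

We write $\beta=1$ for real symmetric and $\beta=2$ for complex Hermitian matrices.

\begin{definition}\label{def:wigner}
A self-adjoint $N\times N$ matrix $H$ is a generalized Wigner matrix if the entries $(H_{ij})_{i\le j}$ are independent and centered, with $\E|H_{ij}|^2\asymp N^{-1}$ and $\sum_i\E|H_{ij}|^2=1$ for every $j$. For $\beta=2$, the real and imaginary parts of each off-diagonal entry are independent with comparable variances. We include in the definition the bound, for some fixed $\theta>0$,
\begin{equation}\label{eq:tail}
\P(|\sqrt N H_{ij}|>x)\le\theta^{-1}e^{-x^\theta},\qquad x>0.
\end{equation}
\end{definition}

Following \cite{Bou}, we call $H$ smooth on scale $\sigma$ if each independent real component of $\sqrt NH$ has a density $e^{-V}$ with
\begin{equation}\label{eq:smooth}
|V^{(m)}(x)|\le C_m\sigma^{-m}(1+|x|)^{C_m},\qquad m\ge1,\ x\in\mathbb R,
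\end{equation}
where $C_m$ depends neither on $N$ nor on the entry. This implies smoothness on all smaller scales. Our standing assumption is that, for some fixed $\e>0$,
\begin{equation}\label{eq:hyp}
H\text{ is a generalized Wigner matrix, smooth on a scale }\sigma\in[N^{-1/2+\e},1].
\end{equation}

Let $G$ be the GOE or GUE matrix, with density proportional to $e^{-\beta N\operatorname{Tr}G^2/4}$. A \emph{Gaussian spectrum} is a vector distributed as its ordered eigenvalues. We denote by $\la_1<\dots<\la_N$ the eigenvalues of $H$, and put
$$
g_i(\la)=\la_{i+1}-\la_i,\qquad \ell=N^{-\frac{\beta+2}{\beta+1}}.
$$

\begin{theorem}[Small gaps]\label{thm:small}
Assume \eqref{eq:hyp} and fix $\kappa>0$. The point process
$$
\sum_{i<N}\bm\delta_{(g_i(\la)/\ell,\,\la_i)}\mathbf 1_{|\la_i|<2-\kappa}
$$
converges in law to the Poisson process on $\mathbb R_+\times(-2+\kappa,2-\kappa)$ with intensity
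$$
\frac{1}{48\pi^\beta}\,u^\beta(4-x^2)^{1+\beta/2}\,\rd u\,\rd x.
$$
\end{theorem}

This contains \cite[Theorem 1.2]{Bou}, which assumes $\sigma=N^{-1/4+\e}$ for $\beta=1$ and $\sigma=N^{-1/3+\e}$ for $\beta=2$.

Now fix $k\ge1$ and $I=[a,b]\subset(-2,2)$ with $a<b$. Let $t_k$ and $t_k^*$ be the $k$th smallest and the $k$th largest of the gaps $g_i(\la)$ with $\la_i\in I$. We set both to $0$ if there are fewer than $k$ such gaps. The Wasserstein distance is $\dW(X,Y)=\int|\P(X\le x)-\P(Y\le x)|\,\rd x$.

\begin{corollary}[The $k$th smallest gap]\label{cor:small}
Assume \eqref{eq:hyp}. Then
$$
\tau_k=\Big(\frac{1}{48\pi^\beta(\beta+1)}\int_I(4-x^2)^{1+\beta/2}\,\rd x\Big)^{\frac1{\beta+1}}\frac{t_k}{\ell}
$$
converges in law to the density $\frac{\beta+1}{(k-1)!}x^{(\beta+1)k-1}e^{-x^{\beta+1}}$ on $\mathbb R_+$. For each $c>0$ and large $N$,
$$
\dW(\tau_k(H),\tau_k(G))\le \frac{N^c}{N\sigma^2}.
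$$
\end{corollary}

The rates in \cite[Corollary 1.3]{Bou} are $N^c/(N^{1/2}\sigma^2)$ for $\beta=1$ and $N^c/(N^{2/3}\sigma^2)$ for $\beta=2$. The next statement is \cite[Theorem 1.4]{Bou}.

\begin{theorem}[Large gaps]\label{thm:large}
Assume \eqref{eq:hyp} with $\beta=2$. Suppose, by symmetry, that $|a|\le|b|$, and put $S=\sqrt{4-b^2}$. Then
$$
\tau_k^*=\tfrac14\sqrt{2\log N}\,\big(NSt_k^*-\sqrt{32\log N}\big)+\tfrac58\log(2\log N)
$$
converges in law to the density $e^{k(c_I-x)}e^{-e^{c_I-x}}/(k-1)!$ on $\mathbb R$, where
$$
c_I=\tfrac1{12}\log2+3\zeta'(-1)+\tfrac32\log(4-b^2)-\log(4|b|)+(\log 2)\mathbf 1_{a=-b}.
$$
For each $c>0$ and large $N$, we have $\dW(\tau^*_k(H),\tau^*_k(G))\le N^c/(N\sigma^2)$.
\end{theorem}

As in \cite{Bou}, the limits for $G$ itself are taken as known. Theorem \ref{thm:small} for $G$, in the sense of joint convergence of the counts in bounded rectangles, is \cite[Theorem 1.4]{BB} for $\beta=2$ and \cite[Theorem 1.1]{FLY} for $\beta=1$.\footnote{The GOE theorem of \cite{FTW} does not record the locations of the gaps. These are added in \cite{FLY}, where the proof is written out for $\beta=4$ and sketched for $\beta=1$. Theorem \ref{thm:compare} does not depend on any Gaussian limit theorem.} The limit law of $\tau_k^*(G)$ is \cite[Theorem 2]{FW}, stated there for gaps with both ends in $I$.

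\subsection{A comparison of all bulk gaps}

The above results follow from one comparison. Define the quantiles $\gamma_i$ by $\int_{-2}^{\gamma_i}\frac{\sqrt{4-x^2}}{2\pi}\rd x=i/N$.

\begin{theorem}[Comparison]\label{thm:compare}
Assume \eqref{eq:hyp}. Fix $\kappa,D>0$ and $0<\xi<\e/4$, and let $\delta=N^{4\xi}/(N\sigma^2)$. For large $N$, one can couple $\la$ with two Gaussian spectra $\mu^-$ and $\mu^+$ so that, with probability at least $1-N^{-D}$,
\begin{equation}\label{eq:sandwich}
(1-\delta)g_i(\mu^-)-N^{-D}\le g_i(\la)\le(1+\delta)g_i(\mu^+)+N^{-D}
\quad\text{for all $i$ with }|\gamma_i|\le2-\kappa.
\end{equation}
\end{theorem}

\subsection{Sketch of the proof}

We keep the three-step scheme of Erd\H os, Schlein and Yau \cite{ESY}: rigidity, relaxation, and removal of a small Gaussian component. Only the second step is new.

Run two Dyson Brownian motions with the same noise, as in \cite{BEYY}. Start $x$ from a Wigner spectrum, and $y$ from a Gaussian spectrum whose variance is \emph{larger by $\delta$}. The gaps of $y$ dominate those of $x$ exactly when $u_i=y_i-x_i$ is nondecreasing in $i$. By rigidity, $u_i$ is a linear profile of slope about $\delta/2$ in $\gamma_i$, plus an error $N^{-1+o(1)}$. Thus an inversion, meaning a pair $j<k$ with $u_j>u_k$, can occur only within a distance $r=N^{o(1)}/(N\delta)$ in the spectrum.

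The vector $u$ solves a parabolic equation with coefficients $c_{ki}>0$ that decrease as $i$ moves away from $k$. Because of this, the largest inversion $M=u_j-u_k$ satisfies
$$
M'\le-M\sum_{i\notin[j,k]}\min(c_{ji},c_{ki})\le-\frac cr M.
$$
So all inversions are negligible once $t\gg r$, that is, once $\delta\gg1/(Nt)$. A contracted Gaussian spectrum gives the opposite inequality.

Near the edges the decay is slower, and we need a cutoff. We apply it to the \emph{values} of $u$ rather than to the indices. This keeps the signs of all the singular terms, so that no bound on small gaps and no propagation estimate is required.

The closest earlier idea is gap monotonicity: if the gaps of two coupled Dyson Brownian motions are ordered initially, they stay ordered. See Aggarwal and Huang \cite[Section 2.3]{AH}, and also \cite{MV}. What we add is that a dilation by $N^{o(1)}/(Nt)$ \emph{creates} this order in the bulk by time $t$. One-point maximum principles for this parabolic equation appear in \cite{BY,Bou}, and its H\"older regularity goes back to \cite{EY}. Maximizing over pairs of points is a classical device in PDE; see \cite{IL}, and \cite{KNV} for a nonlocal equation. The third step is the reverse heat flow of \cite{EPRSY,ESY}. Lemma \ref{lem:reverse} is a variant of its quantitative form \cite[Lemma 4.1]{Bou}, and we prove it in full.

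The proof of Theorem \ref{thm:small} ends in Section \ref{sec:small}. Section \ref{sec:rates} and the appendix serve only for the largest gaps and the rates.

Throughout, $\xi>0$ is small and fixed, $\varphi=N^\xi$, and $N$ is large. The positive constants $c,C$ may depend on the fixed parameters. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-D})$ for every $D$.

\section{Ordering of gaps from a maximum principle}

\subsection{Rigid trajectories}

Let $W(s)$ be a matrix Brownian motion with $W(1)$ distributed as $G$. If $X$ is independent of $W$ and has simple spectrum, the eigenvalue path of $X+W(s)$ has the law of the solution of
\begin{equation}\label{eq:dbm}
\rd x_k=\sqrt{\frac{2}{\beta N}}\,\rd B_k+\frac1N\sum_{i\ne k}\frac{\rd s}{x_k-x_i},\qquad 1\le k\le N,
\end{equation}
started from the spectrum of $X$. Here the $B_k$ are independent standard Brownian motions. This equation has a unique strong solution, and the particles never collide \cite[Section 4.3]{AGZ}.

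The only result on Wigner matrices that we use is the rigidity theorem of Erd\H os, Yau and Yin \cite[Theorem 2.2]{EYY}. For every fixed $\xi>0$, the eigenvalues of a generalized Wigner matrix satisfy, with overwhelming probability,
\begin{equation}\label{eq:rigidity}
|\la_k-\gamma_k|\le\Delta_k:=\varphi N^{-2/3}\min(k,N+1-k)^{-1/3}\qquad\text{for all }k.
\end{equation}
This is uniform in the constants of Definition \ref{def:wigner}. It also applies to $G$, which is a generalized Wigner matrix times a factor $1+O(1/N)$.

We say that a path $x$ is \emph{$p$-rigid on $[0,t]$} if $|x_k(s)-\sqrt{p+s}\,\gamma_k|\le\Delta_k$ for all $k$ and all $s\in[0,t]$.

\begin{lemma}\label{lem:rigid}
Let $p\in[1/2,2]$ and $t\le1$. Let $X$ have simple spectrum and be a generalized Wigner matrix times a deterministic factor $\sqrt p+O(1/N)$. Then the solution of \eqref{eq:dbm} started from the spectrum of $X$ is $p$-rigid on $[0,t]$ with overwhelming probability.
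\end{lemma}

\begin{proof}
Each $X+W(s)$ is a generalized Wigner matrix times $\sqrt{p+s}+O(1/N)$, with constants uniform in $s$. Apply \eqref{eq:rigidity}, with $\xi/2$ in place of $\xi$, at the times in $N^{-10}\mathbb Z\cap[0,t]$. With overwhelming probability $W$ moves by at most $N^{-2}$ in norm between consecutive such times. Weyl's inequality then covers the remaining times.
\end{proof}

\subsection{Result}

We choose the time $t$ and the dilation $\delta$ so that
\begin{equation}\label{eq:param}
\frac{\varphi^4}{N}\le t\le\frac1\varphi,\qquad \delta=\frac{\varphi^3}{Nt}.
\end{equation}
In particular $\delta\le1/\varphi$ and $\varphi^5\le N$. The following statement is deterministic.

\begin{proposition}\label{prop:order}
Fix $0<\kappa<1/2$ and $D>0$. Assume \eqref{eq:param} and $|p-1|\le2/\varphi$. Let $x,y$ solve \eqref{eq:dbm} with the same Brownian paths. Suppose that, on $[0,t]$, $x$ is $p$-rigid and $y$ is $(p+\delta)$-rigid. Then, for $N\ge N_0(\kappa,D,\xi)$,
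$$
g_i(x(t))\le g_i(y(t))+N^{-D}\qquad\text{whenever }|\gamma_i|\le2-4\kappa.
$$
\end{proposition}

\subsection{Proof of Proposition \ref{prop:order}}

The noise cancels in $v=2(y-x)/\delta$. Hence $v$ is $C^1$ in time, and
\begin{equation}\label{eq:parabolic}
v_k'=\sum_{i}c_{ki}(v_i-v_k),\qquad c_{ki}=\frac{1}{N(x_k-x_i)(y_k-y_i)}>0\quad(i\neq k),\qquad c_{kk}=0.
\end{equation}
Put
$$
J=\{i:|\gamma_i|\le2-\kappa\},\qquad r=t/\varphi,\qquad L=(\log N)^2.
$$
Then $\varphi^3/N\le r\le\varphi^{-2}$. Rigidity gives $v_i=\alpha\gamma_i+e_i$, where
$$
\alpha=\frac{2}{\sqrt{p+s+\delta}+\sqrt{p+s}}=1+o(1),\qquad |e_i|\le\frac{4\Delta_i}{\delta}.
$$
Both $\max_J\Delta_i$ and $N^{-1}\sum_i\Delta_i$ are $O(\varphi/N)$, and $\varphi/(N\delta)=r/\varphi$. So, uniformly on $[0,t]$,
\begin{equation}\label{eq:errors}
\max_{i\in J}|e_i|+\frac1N\sum_{i=1}^N|e_i|=o(r).
\end{equation}
In particular, inversions in $J$ are short and small:
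\begin{equation}\label{eq:short}
j<k\text{ in }J\text{ and }v_j>v_k\quad\Longrightarrow\quad\gamma_k-\gamma_j\le r\ \text{ and }\ v_j-v_k\le r.
\end{equation}

Define the cutoff and the weighted maximal inversion by
$$
\psi(w)=e^{-L(|w|-2+3\kappa)_+},\qquad\Psi(w)=\int_0^w\psi,\qquad
M(s)=\max_{j\le k,\ j,k\in J}\big(\Psi(v_j(s))-\Psi(v_k(s))\big).
$$
The function $\Psi$ is strictly increasing, it is the identity on $[-2+3\kappa,2-3\kappa]$, and $|\psi'|\le L\psi$ almost everywhere. The function $M$ is a maximum of finitely many $C^1$ functions. It is therefore Lipschitz, and at almost every time $M'$ equals the derivative of any function attaining the maximum. We claim that
\begin{equation}\label{eq:claim}
M'\le-\frac crM\qquad\text{at almost every time at which }M>N^{-D}.
\end{equation}

The claim implies the proposition. Indeed, suppose $M(t)>N^{-D}$. By \eqref{eq:claim}, $M>N^{-D}$ on all of $[0,t]$. Since $M(0)\le r\le 1$ by \eqref{eq:short}, we get $M(t)\le e^{-ct/r}=e^{-c\varphi}$, a contradiction. Thus $M(t)\le N^{-D}$. If $|\gamma_i|\le2-4\kappa$, then $\Psi$ fixes $v_i$ and $v_{i+1}$, and so
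$$
g_i(x(t))-g_i(y(t))=\tfrac\delta2\big(v_i(t)-v_{i+1}(t)\big)\le N^{-D}.
$$

To prove \eqref{eq:claim}, fix such a time and a maximizing pair $j<k$.

\medskip\noindent\emph{First step: the maximizing pair.}
We have $M=\int_{v_k}^{v_j}\psi>N^{-D}$ and $v_j-v_k\le 1$. Hence $\psi(w)>N^{-D}$ for some $w\in[v_k,v_j]$, which forces $|w|\le2-3\kappa+D/\log N$. By \eqref{eq:errors} and \eqref{eq:short}, it follows that
$$
|\gamma_j|,|\gamma_k|\le2-2\kappa.
$$
Comparing $(j,k)$ with the pairs $(i,k)$ and $(j,i)$ gives, for $i\in J$,
\begin{equation}\label{eq:signs}
v_i\le v_j\ \text{ if }i\le k,\qquad v_i\ge v_k\ \text{ if }i\ge j.
\end{equation}
By \eqref{eq:parabolic},
$$
M'=\sum_i\big[c_{ji}\psi(v_j)(v_i-v_j)-c_{ki}\psi(v_k)(v_i-v_k)\big].
$$
The terms with $j\le i\le k$ are nonpositive, by \eqref{eq:signs}. For the other indices let $m_i=\min(c_{ji},c_{ki})$. This equals $c_{ji}$ for $i>k$ and $c_{ki}$ for $i<j$, because $x$ and $y$ are ordered. Therefore
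\begin{equation}\label{eq:split}
M'\le\sum_{i\notin[j,k]}m_iQ_i-\psi(v_k)R_+-\psi(v_j)R_-,
\end{equation}
where
\begin{gather*}
Q_i=\psi(v_j)(v_i-v_j)-\psi(v_k)(v_i-v_k),\\
R_+=\sum_{i>k}(c_{ki}-c_{ji})(v_i-v_k),\qquad R_-=\sum_{i<j}(c_{ji}-c_{ki})(v_j-v_i).
\end{gather*}

\medskip\noindent\emph{Second step: $R_\pm\ge0$.}
The two cases are symmetric, so consider $R_+$. The terms with $i\in J$ are nonnegative by \eqref{eq:signs}. The remaining indices are those with $\gamma_i>2-\kappa$, and there are at least $cN$ of them. For these, the distances from $x_i$ to $x_j,x_k$ and from $y_i$ to $y_j,y_k$ lie in $[\kappa/2,5]$. The identity
$$
c_{ki}-c_{ji}=Nc_{ki}c_{ji}\big[(x_k-x_j)(y_i-y_j)+(y_k-y_j)(x_i-x_k)\big]
$$
shows that $c\omega\le c_{ki}-c_{ji}\le C\omega$, where $\omega=(x_k-x_j+y_k-y_j)/N$ does not depend on $i$. Also $v_i-v_k\ge\kappa/2-|e_i|$. So these terms sum to at least $\omega(cN-C\sum_i|e_i|)$, which is positive by \eqref{eq:errors}.

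\medskip\noindent\emph{Third step: the damping.}
Since $|\psi'|\le L\psi$,
\begin{equation}\label{eq:Q}
Q_i=\int_{v_k}^{v_j}\big[-\psi(w)+\psi'(w)(v_i-w)\big]\rd w\le M\Big(-1+L\max_{w\in[v_k,v_j]}|v_i-w|\Big).
\end{equation}

If $|\gamma_i-\gamma_k|\le1/(4L)$, then $i\in J$. By \eqref{eq:errors} and \eqref{eq:short}, the maximum in \eqref{eq:Q} is at most $1/(2L)$, so $Q_i\le-M/2$. At least $cNr$ of these indices satisfy $0<\gamma_i-\gamma_k\le r$. For them, $x_i-x_j$ and $y_i-y_j$ are at most $3r$, so $m_i\ge1/(9Nr^2)$. The nearby indices thus contribute at most $-cM/r$ to \eqref{eq:split}.

If $|\gamma_i-\gamma_k|>1/(4L)$, then rigidity gives $m_i\le CL^2/N$, and \eqref{eq:Q} gives $Q_i\le LM(|v_i|+2)$. We have $\sum_i|v_i|\le3N$ by \eqref{eq:errors}. The distant indices thus contribute at most $CL^3M$.

Altogether $M'\le(-c/r+CL^3)M$. As $1/r\ge\varphi^2\gg L^3$, this proves \eqref{eq:claim}. \qed

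\section{Extreme gaps}

\subsection{Extracting a Gaussian component}

Let $A=\frac12\partial_x^2$, so that $e^{\tau A}$ is convolution with the centered Gaussian of variance $\tau$.

\begin{lemma}\label{lem:reverse}
Let $h=e^{-V}$ be a centered probability density with the tail bound \eqref{eq:tail}, satisfying \eqref{eq:smooth} with $\sigma\le1$. Let $0<\tau\le2\sigma^2/\varphi$ and $D>0$. For large $N$ there is a centered probability density $q\le2h$ such that
$$
\int x^2q=\int x^2h-\tau,\qquad\|e^{\tau A}q-h\|_1\le N^{-D}.
$$
The threshold on $N$ depends only on $D$, $\xi$, $\theta$ and the $C_m$.
\end{lemma}

\begin{proof}
Let $R=(\log N)^{2/\theta}$. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-R,R]$ and to $0$ outside $[-R-1,R+1]$, with each derivative bounded independently of $N$. Put $f=\chi h/\int\chi h$. The tail bound gives $\|h-f\|_1\le Ce^{-(\log N)^2}$. By \eqref{eq:smooth}, $|f^{(m)}|\le C'_m(R^{C'_m}/\sigma^{m})h$. Hence, for each fixed $m\ge1$ and large $N$,
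\begin{equation}\label{eq:derivatives}
\tau^m|A^mf|\le\varphi^{-m/2}h.
\end{equation}
Fix an integer $n>2D/\xi$ and define
$$
f_s=\sum_{m=0}^n\frac{(-sA)^m}{m!}f,\qquad q=h-f+f_\tau.
$$
By \eqref{eq:derivatives}, $|q-h|\le h/2$. Integration by parts shows that the integrals of $q-h$ against $1$, $x$, $x^2$ are $0$, $0$, $-\tau$. Finally,
$$
\partial_s(e^{sA}f_s)=\frac{(-s)^n}{n!}\,e^{sA}A^{n+1}f,
$$
and $e^{sA}$ is a contraction of $L^1$. Therefore
$$
\|e^{\tau A}q-h\|_1\le2\|h-f\|_1+\|e^{\tau A}f_\tau-f\|_1\le2\|h-f\|_1+\varphi^{-(n+1)/2}\le N^{-D}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}

We may assume $\kappa<1$. Take $t=\sigma^2/\varphi$. Then \eqref{eq:param} holds, with $\delta=\varphi^4/(N\sigma^2)$.

Apply Lemma \ref{lem:reverse}, with $D+3$ in place of $D$, to each real component of $\sqrt NH$. For $\tau$ take the variance of the same component of $\sqrt NW(t)$, which is $t/2$, $t$ or $2t$. This produces a matrix $\widetilde H$ with independent components, such that the laws of $\widetilde H+W(t)$ and $H$ are within $N^{-D-1}$ in total variation. The variances of these two matrices agree exactly, and $q\le2h$ preserves the tail bound. So $\widetilde H$ is a generalized Wigner matrix times $\sqrt{1-t}+O(1/N)$.

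Let $x^-,x,x^+$ solve \eqref{eq:dbm} with the same Brownian motions, started from the spectra of
$$
\sqrt{1-t-\delta}\,G,\qquad\widetilde H,\qquad\sqrt{1-t+\delta}\,G,
$$
all independent of the noise. By Lemma \ref{lem:rigid}, with overwhelming probability these paths are rigid with parameters $1-t-\delta$, $1-t$ and $1-t+\delta$. Apply Proposition \ref{prop:order}, with $\kappa/4$ in place of $\kappa$, to the pairs $(x^-,x)$ and $(x,x^+)$. It gives
$$
g_i(x^-(t))-N^{-D}\le g_i(x(t))\le g_i(x^+(t))+N^{-D}\qquad\text{for }|\gamma_i|\le2-\kappa.
$$
The vectors $\mu^\pm=x^\pm(t)/\sqrt{1\pm\delta}$ are Gaussian spectra. Moreover $\la$ can be coupled to equal $x(t)$ outside an event of probability $N^{-D-1}$. Since $\sqrt{1+\delta}\le1+\delta$ and $\sqrt{1-\delta}\ge1-\delta$, this proves \eqref{eq:sandwich}. \qed

\subsection{Proof of Theorem \ref{thm:small}}\label{sec:small}

For $u>0$ and an interval $I$ with closure in $(-2,2)$, let
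$$
Z(\la;u,I)=\#\{i:\la_i\in I,\ g_i(\la)\le u\ell\}.
$$
Use the coupling of Theorem \ref{thm:compare} with $D=3$, so that $\delta\to0$ and $N^{-D}=o(\ell)$, and with $\kappa$ small enough to cover a neighborhood of $I$. Fix a small $\eta>0$. Let $I_\eta$ and $I_{-\eta}$ be $I$ enlarged and shrunk by $\eta$ at both ends, and set
$$
X=Z(\mu^+;u-\eta,I_{-\eta}),\qquad Y=Z(\mu^-;u+\eta,I_\eta).
$$
By \eqref{eq:sandwich} and the rigidity of the three spectra, with probability tending to one both $Z(\la;u,I)$ and $Z(\mu^+;u,I)$ lie in $[X,Y]$. Since $X$ and $Y$ are integers, for every integer $m\ge1$ we have
$$
\P(X<Y)\le\E\min(Y,m)-\E\min(X,m)+\P(X\ge m)+m\P(X>Y).
$$
By the Gaussian case of the theorem, $X$ and $Y$ converge in law to Poisson variables. Their means have the same finite limit as $\eta\to0$. Letting $N\to\infty$, then $\eta\to0$, then $m\to\infty$, we conclude that
$$
\P\big(Z(\la;u,I)\ne Z(\mu^+;u,I)\big)\longrightarrow0.
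$$
Thus, for any finite family of bounded rectangles, the counts for $\la$ and for the Gaussian spectrum $\mu^+$ coincide with probability tending to one. The two point processes therefore have the same limit. \qed

\medskip
The limit law in Corollary \ref{cor:small} follows, because $t_k\le u\ell$ is equivalent to $Z(\la;u,I)\ge k$ as soon as $I$ contains more than $k$ eigenvalues. The informal statement in the introduction follows as well: by rigidity, its index window is squeezed between two arbitrarily close energy windows.

\subsection{Largest gaps and rates of convergence}\label{sec:rates}

We treat two cases together: $T=t_k$ with $\ell_0=\ell$, and $T=t_k^*$ with $\ell_0=1/N$ and $\beta=2$. Theorem \ref{thm:compare} compares gaps of equal index, whereas $T$ is defined by an energy window. To pass from one to the other, let
$$
J^\pm=\{i:\ a\mp\varphi/N\le\gamma_i\le b\pm\varphi/N\}.
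$$
Form the $k$th smallest (respectively largest) gap over $J^-$ and over $J^+$, and denote these two numbers, in increasing order, by $\underline T\le\overline T$. By rigidity with exponent $\xi/2$, we have $\underline T\le T\le\overline T$ with overwhelming probability. The same holds if $T$ is defined using gaps with both ends in $I$.

Lemma \ref{lem:boundary} in the appendix states that, for a Gaussian spectrum,
\begin{equation}\label{eq:boundary}
\overline T\le\varphi^2\ell_0\ \text{ with overwhelming probability},\qquad\P(\underline T\ne\overline T)\le\varphi^9/N.
\end{equation}

Apply Theorem \ref{thm:compare} with $D=10$. Order statistics are monotone in the gaps. So, outside an event of probability $2N^{-10}$,
$$
X:=(1-\delta)\underline T(\mu^-)-N^{-10}\ \le\ T(\la)\ \le\ Y:=(1+\delta)\overline T(\mu^+)+N^{-10}.
$$
The same inequalities hold, with overwhelming probability, when $\la,\mu^-,\mu^+$ are all replaced by one Gaussian spectrum. Each variable here is bounded by $C(1+\text{spectral radius})$, and so has second moment $O(N)$. By the Cauchy--Schwarz inequality, the exceptional events contribute $O(N^{-3})$ to expectations.

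Hence the distribution functions of $T(H)$ and $T(G)$ both lie between those of $Y$ and $X$, up to errors of integral $O(N^{-3})$. With \eqref{eq:boundary}, we obtain
$$
\dW(T(H),T(G))\le\E Y-\E X+O(N^{-3})\le C\varphi^2\ell_0\Big(\delta+\frac{\varphi^9}N\Big)\le\frac{C\varphi^{11}\ell_0}{N\sigma^2}.
$$
Rescaling, and taking $\xi$ small, gives the rates in Corollary \ref{cor:small} and Theorem \ref{thm:large}. They tend to zero for $c<2\e$. By \eqref{eq:boundary}, the two conventions for $t_k^*(G)$ agree with probability tending to one. The limit law in Theorem \ref{thm:large} therefore follows from \cite[Theorem 2]{FW}. \qed

\appendix
\section{Appendix: the ends of the window}

This appendix concerns only the Gaussian ensembles. We use three known facts, all uniform in the bulk.
\begin{enumerate}
\item[(a)] \emph{Level repulsion.} For $1/N\le s\le1$, we have $\P(g_i\le s/N)\le C\varphi s^{\beta+1}$. For $\beta=1$ see \cite[Corollary B.2]{BEYY}. For $\beta=2$ this follows from rigidity and the bound $O(N^4|x-y|^2)$ on the two-point function.
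\item[(b)] \emph{Hole probabilities.} For $\beta=2$ and $Ns\asymp\sqrt{\log N}$, the interval $[E,E+s]$ contains no eigenvalue with probability
$$
\exp\big(-(1+o(1))(4-E^2)N^2s^2/32\big)+O(\varphi/N).
$$
This is the comparison with the CUE in \cite[Section 3]{BB}, combined with the asymptotics of \cite{DIKZ}.
\item[(c)] \emph{Negative association.} For $\beta=2$, the probability that each of several disjoint intervals contains an eigenvalue is at most the product of the individual probabilities \cite[Theorem 1.4]{Gho}.
\end{enumerate}

\begin{lemma}\label{lem:boundary}
For small $\xi>0$, the bounds \eqref{eq:boundary} hold in both cases of Section \ref{sec:rates}.
\end{lemma}

\begin{proof}
\emph{Smallest gaps.} Choose $c\varphi$ disjoint blocks in $J^-$, each made of $n=\lfloor N/\varphi\rfloor$ consecutive indices. Let $x$ solve \eqref{eq:dbm} from $x_i(0)=iN^{-10}$. By Weyl's inequality, $x(1)$ can be coupled within $N^{-9}$ of a Gaussian spectrum. For each block $B$, let $(y_i)_{i\in B}$ solve \eqref{eq:dbm} with the sum restricted to $B$, using the same initial values and noise.

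Within $B$, the gaps of $x$ are at most those of $y$. This is the monotonicity of \cite{AH}, and it can be read off from \eqref{eq:split}. Indeed, $u=y-x$ solves \eqref{eq:parabolic} on $B$ with the extra term $N^{-1}\sum_{i\notin B}(x_i-x_k)^{-1}$, which increases with $k\in B$. The computation \eqref{eq:split}, with $\psi=1$ and $J=B$, then shows that $\max_{j\le k}(u_j-u_k)$ cannot increase from $0$.

The block processes are independent. At time $1$, each is within $N^{-9}$ of $\sqrt{n/N}$ times a Gaussian spectrum of dimension $n$. By the Gaussian case of Theorem \ref{thm:small}, each has, with probability at least $1/2$, at least $k$ gaps below
$$
C\sqrt{n/N}\,n^{-\frac{\beta+2}{\beta+1}}\le C'\varphi\ell.
$$
So $\overline T\le\varphi^2\ell$ outside an event of probability $2^{-c\varphi}$.

If this bound holds and $\underline T\ne\overline T$, then one of the $O(\varphi)$ gaps indexed by $J^+\setminus J^-$ is at most $\varphi^2\ell$. By (a), this has probability at most $C\varphi^2(N\varphi^2\ell)^{\beta+1}\le C\varphi^8/N$.

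\medskip\noindent
\emph{Largest gaps.} The bound $\overline T\le\varphi^2/N$ follows from rigidity. Let
$$
s=\frac{\sqrt{32(1-2\xi)\log N}}{NS}.
$$
By (b), an interval of length $s+O(1/N)$ is empty with probability $\varphi^{2+o(1)}/N$ if it lies within $o(1)$ of $b$. The probability is at most $\varphi^{2+o(1)}/N$ if it lies within $o(1)$ of $a$.

For $1\le m\le k$, the interval $[b-(2m+1)\varphi^{-1/2},\,b-2m\varphi^{-1/2}]$ contains $N\varphi^{-1/2-o(1)}$ disjoint intervals of length $s$. By (c), one of them is empty, except with probability $\exp(-\varphi^{3/2-o(1)})$. By rigidity, the resulting $k$ holes lie in distinct gaps indexed by $J^-$. Thus $\underline T\ge s$ with overwhelming probability.

If this holds and $\underline T\ne\overline T$, then a gap indexed by $J^+\setminus J^-$ exceeds $s$. By rigidity, that gap contains an interval $[E,E+s-1/N]$ with $E\in N^{-1}\mathbb Z$ within $3\varphi/N$ of $a$ or $b$. There are $O(\varphi)$ such intervals, so this has probability at most $\varphi^{3+o(1)}/N$.
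\end{proof}

\end{document}
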